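\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{extthm}{Extension Theorem}
\newtheorem*{wthm}{Weight Theorem}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\begin{document}
\title[Weights, truncation and extension]
{Holomorphic functions on the symmetrized bidisk - weights, truncation and extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note proves two theorems about the symmetrized bidisk $\G$, the second from the first.
\begin{enumerate}
\item The Weight Theorem: Finite data have an interpolant in the unit ball of $H^\infty(\G)$ exactly when they pass a least squares test for every weight. The proof minimizes $\int(|g|-1)_+^2$ over all interpolants. If the minimum is positive, then $(1-1/|g|)_+$ plus a small constant is a weight for which the test fails.
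\item The Extension Theorem of Bhattacharyya and Sau: For subsets of $\G$, norm preserving extension is equivalent to von Neumann's inequality for subordinate $\Gamma$-contractions.
\end{enumerate}
The argument is self-contained. It needs no realization formula, Pick theorem, dilation or Hahn--Banach separation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extension}
By a theorem of H.~Cartan, holomorphic functions extend from an analytic subvariety of a domain of holomorphy to the whole domain. That theorem gives no control of the supremum norm. Agler and McCarthy \cite{AM} found that, in the bidisk, extension without increase of norm is governed by an operator inequality. Bhattacharyya and Sau \cite{BS} obtained the corresponding result for the symmetrized bidisk
$$\G=\pi(\D^2),\qquad \pi(z_1,z_2)=(z_1+z_2,\,z_1z_2).$$
Our aim is a short and elementary proof of their theorem. We write $(s,p)$ for the co-ordinates on $\G$ and $\Gamma$ for its closure.

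\begin{defn}
A commuting pair $(S,P)$ of bounded Hilbert space operators is a $\Gamma$-contraction if $\|q(S,P)\|\le\sup_\G|q|$ for each polynomial $q$.
\end{defn}

Holomorphic functions of a commuting pair are formed with Taylor's calculus \cite{Taylor}, of which we use only the basic properties. For an open set $U$ containing the Taylor spectrum $\sigma(S,P)$, the map $\varphi\mapsto\varphi(S,P)$ is a unital homomorphism on the holomorphic functions on $U$. It sends $s,p$ to $S,P$, is continuous under locally uniform convergence, and does not change when $U$ is shrunk. In finite dimensions, $\sigma(S,P)$ is the set of joint eigenvalues.

Fix a non-empty set $V\subseteq\G$. Let $\mathrm{Hol}^\infty(V)$ consist of the bounded functions on $V$ that are restrictions of functions holomorphic near $V$. A pair $(S,P)$ is \emph{subordinate} to $V$ if $\sigma(S,P)\subseteq V$ and $\varphi(S,P)=0$ for each $\varphi$ that is holomorphic near $V$ and vanishes on $V$. For such a pair and $f\in\mathrm{Hol}^\infty(V)$, all holomorphic extensions of $f$ give the same operator, denoted by $f(S,P)$.

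\begin{extthm}
For any $V\subseteq\G$ and any subset $\mathcal A$ of $\mathrm{Hol}^\infty(V)$, the following two conditions are equivalent.
\begin{description}
\item[E] ($\mathcal A$-extension property) Each $f\in\mathcal A$ is the restriction of some $g\in H^\infty(\G)$ with $\sup_\G|g|=\sup_V|f|$.
\item[N] ($\mathcal A$-von Neumann set) $\|f(S,P)\|\le\sup_V|f|$ for each $f\in\mathcal A$ and each $\Gamma$-contraction $(S,P)$ subordinate to $V$.
\end{description}
\end{extthm}

The difficulty is to show that \textbf{(N)} implies \textbf{(E)}: an unsolvable interpolation problem has to be turned into a $\Gamma$-contraction violating \textbf{(N)}. Each earlier proof known to us delegates this step to another theorem. In \cite{BS} it comes from a realization formula, a Pick theorem and the compactness of a set of kernels. Agler, Lykova and Young \cite[Theorem 14.6]{ALY} lift the problem to the bidisk and apply \cite{AM}. The simplest proof we know is that of Kosi\'nski and McCarthy \cite[Section 5]{KM}, which covers all bounded domains. It invokes the Pick theorem of Cole, Lewis and Wermer \cite{CLW}, a duality theorem involving boundary measures that dominate the interpolation nodes, and then builds operators from the kernels of such a measure. In a related problem, \cite[Proposition 4.7]{KM2} uses instead the isometric representation of quotients of operator algebras.

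\subsection{Weights}
We shall write down the required inner product directly. All integrals are over $\G$, with respect to Lebesgue measure normalized to have mass one. The Bergman space $A^2$ consists of the holomorphic functions in $L^2(\G)$.

\begin{defn}
A weight is a continuous function on $\G$ that lies between two positive constants. For a weight $w$, a non-empty finite set $F\subseteq\G$ and a function $a:F\to\C$, put
$$\|a\|_w^2=\inf\Big\{\int|h|^2w\;:\;h\in A^2,\ h|_F=a\Big\}.$$
\end{defn}

\begin{wthm}
Let $F\subseteq\G$ be finite and non-empty. For $f:F\to\C$, these conditions are equivalent.
\begin{description}
\item[H] Some $g$ in the closed unit ball of $H^\infty(\G)$ agrees with $f$ on $F$.
\item[W] $\|f\|_w^2\le\int w$ for every weight $w$.
\end{description}
\end{wthm}

Section 2 attaches a diagonal $\Gamma$-contraction to each weight. Section 3 proves the Weight Theorem, and Section 4 deduces the Extension Theorem. The Epilogue, which the main proof does not need, recovers the Interpolation Theorem of \cite{BS} as well.

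Several ingredients are borrowed. The reduction to finite sets by normal families is that of \cite{AM,BS,KM}. The quotient in Section 2 is the construction in Cole's theorem on quotients of uniform algebras, see \cite[\S50]{BD}. Testing a supremum norm against weighted $L^2$ norms is the idea of \cite{CLW}, and of work of Amar and Nakazi cited in \cite{KM}. The result closest to the Weight Theorem is Hamilton's Pick theorem for weighted Bergman kernels \cite[Theorem 1.2]{Ham}, which rests on factorization in dual algebras. What we believe to be new is the argument of Section 3, where the weight is read off from a minimizer. It combines two classical devices: nearest pairs of points in two convex sets \cite{CG}, and truncation as in Stampacchia's proof of the maximum principle \cite{St}.

\section{Bergman Space}

\subsection{The space}
The mean value inequality gives, for each compact $K\subseteq\G$, a constant $C_K$ such that
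\begin{equation}\label{mean}
\sup_K|h|\le C_K\|h\|_{L^2}\qquad(h\in A^2).
\end{equation}
So $A^2$ is a Hilbert space with continuous point evaluations, and this stays true for the equivalent norm $(\int|h|^2w)^{1/2}$ given by a weight $w$.

Let $F\subseteq\G$ be finite and non-empty. Polynomials take arbitrary values on $F$, so restriction maps $A^2$ onto $\C^F$. Its kernel is closed, and $\|\cdot\|_w$ is the quotient norm. Thus $(\C^F,\|\cdot\|_w)$ is a Hilbert space.

\subsection{The multipliers}
Let $S$ and $P$ be the operators of multiplication by $s$ and $p$ on $(\C^F,\|\cdot\|_w)$.

\begin{lem}\label{model}
If $\varphi$ is holomorphic near $F$, then $\varphi(S,P)$ is multiplication by $\varphi|_F$. The pair $(S,P)$ is a $\Gamma$-contraction subordinate to every $V$ with $F\subseteq V\subseteq\G$.
\end{lem}

\begin{proof}
The indicator $e_\lambda$ of $\lambda=(s_0,p_0)\in F$ is a joint eigenvector with eigenvalue $\lambda$. These vectors form a basis, so $\sigma(S,P)=F$. Near $F$ we can write $\varphi-\varphi(\lambda)=\alpha\,(s-s_0)+\beta\,(p-p_0)$ with $\alpha,\beta$ holomorphic, by Taylor expansion at $\lambda$ and by division at the other points. Hence $\varphi(S,P)e_\lambda=\varphi(\lambda)e_\lambda$. This gives the first assertion, and subordination follows from it.

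If $\varphi\in H^\infty(\G)$ and $h\in A^2$ restricts to $a$, then $\varphi h$ restricts to $\varphi a$, and $\int|\varphi h|^2w\le\|\varphi\|_\infty^2\int|h|^2w$. Taking the infimum over $h$ gives $\|\varphi(S,P)\|\le\|\varphi\|_\infty$. In particular, this holds for polynomials.
\end{proof}

\section{Proof of the Weight Theorem}

If \textbf{(H)} holds, then taking $h=g$ in the infimum gives \textbf{(W)}. Suppose that \textbf{(H)} fails. We construct a weight for which \textbf{(W)} fails.

\medskip
\noindent\textbf{1. The minimizer.} On the non-empty affine space $X=\{h\in A^2:h|_F=f\}$, consider
$$J(h)=\int(|h|-1)_+^2,\qquad\text{where } t_+=\max(t,0).$$
Since $|h|\le1+(|h|-1)_+$, a minimizing sequence is bounded in $L^2$. By \eqref{mean} and Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $g$. By Fatou's lemma, $g$ belongs to $X$ and minimizes $J$.

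\medskip
\noindent\textbf{2. The truncation.} Put
$$u=\frac{g}{\max(1,|g|)},\qquad v=1-\frac1{\max(1,|g|)}.$$
Then $|u|\le1$, $g-u=vg$ and $|g-u|=(|g|-1)_+$. For every $h\in X$ we have $|h-u|\ge(|h|-1)_+$, and so
$$\int|h-u|^2\ \ge\ J(h)\ \ge\ J(g)\ =\ \int|g-u|^2.$$
Thus $g$ is the point of $X$ nearest to $u$ in $L^2$. Since $X$ is a complex affine space, $g-u=vg$ is orthogonal to $h-g$. That is, $\int(h-g)\,\overline g\,v=0$, whence
\begin{equation}\label{pyth}
\int|h|^2v=\int|g|^2v+\int|h-g|^2v\ \ge\ \int|g|^2v\qquad(h\in X).
\end{equation}

\medskip
\noindent\textbf{3. The weight.} The function $v$ is continuous, satisfies $0\le v<1$, and is positive exactly where $|g|>1$. This open set is non-empty because \textbf{(H)} fails. Therefore
$$\delta=\int(|g|^2-1)\,v>0.$$
Take the weight $w=v+\delta/2$. By \eqref{pyth}, every $h\in X$ satisfies
$$\int|h|^2w\ \ge\ \int|g|^2v\ =\ \int v+\delta\ =\ \int w+\frac\delta2.$$
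Hence $\|f\|_w^2>\int w$. \qed

\section{Proof of the Extension Theorem}

The easy implication needs only a standard approximation.

\begin{lem}\label{fejer}
Each $g\in H^\infty(\G)$ is a locally uniform limit of polynomials $q_n$ with $\sup_\G|q_n|\le\|g\|_\infty$.
\end{lem}

\begin{proof}
Expand $g\circ\pi$ on $\D^2$ in a series of homogeneous polynomials. The Ces\`aro means of this series are symmetric polynomials, so they have the form $q_n\circ\pi$. For $z\in\D^2$, the numbers $q_n(\pi(z))$ are the Fej\'er means, at $\zeta=1$, of the continuous function $\zeta\mapsto g(\pi(\zeta z))$ on the unit circle. So they are bounded by $\|g\|_\infty$ and tend to $g(\pi(z))$. By Montel's theorem, bounded pointwise convergence on $\G$ is locally uniform.
\end{proof}

Assume \textbf{(E)}. Let $g$ be a norm preserving extension of $f\in\mathcal A$, and let $(S,P)$ be a $\Gamma$-contraction subordinate to $V$. Its spectrum lies in $\G$, so with $q_n$ as in Lemma \ref{fejer},
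$$\|f(S,P)\|=\|g(S,P)\|=\lim_n\|q_n(S,P)\|\le\|g\|_\infty=\sup_V|f|.$$
This is \textbf{(N)}.

Now assume \textbf{(N)}, and let $f\in\mathcal A$. The zero function extends trivially. Both conditions on $f$ are unchanged by scaling, so we may suppose that $\sup_V|f|=1$. Let $F\subseteq V$ be finite and non-empty, and let $w$ be any weight. The pair $(S,P)$ of Lemma \ref{model} is a $\Gamma$-contraction subordinate to $V$, so $\|f(S,P)\|\le1$. Applying $f(S,P)$ to the constant function $1$ on $F$, we get
$$\big\|f|_F\big\|_w^2=\|f(S,P)1\|_w^2\le\|1\|_w^2\le\int w.$$
By the Weight Theorem, some function in the closed unit ball of $H^\infty(\G)$ agrees with $f$ on $F$.

Take a dense sequence in $V$, and let $g_n$ be such a function for the set of its first $n$ terms. By Montel's theorem, a subsequence of $(g_n)$ converges to some $g$ in the closed unit ball of $H^\infty(\G)$. The continuous functions $g|_V$ and $f$ agree on a dense subset of $V$, hence on $V$. Finally, $1=\sup_V|f|\le\sup_\G|g|\le1$. This is \textbf{(E)}. \qed

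\section{Epilogue}

\begin{enumerate}
\item The Interpolation Theorem of \cite{BS} is another consequence of the Weight Theorem. Following that paper, call a strictly positive definite kernel $k$ on $\G$ \emph{admissible} if the co-ordinate multiplications $(M_s,M_p)$ form a $\Gamma$-contraction on its reproducing kernel Hilbert space.

\begin{thm}
For $F$ and $f$ as in the Weight Theorem, \textbf{(H)} holds if and only if
\begin{equation}\label{pick}
\Big(\big(1-f(\lambda)\overline{f(\mu)}\big)\,k(\lambda,\mu)\Big)_{\lambda,\mu\in F}\ \ge\ 0
\end{equation}
for every admissible kernel $k$.
\end{thm}

\begin{proof}
We use two standard facts about reproducing kernels. A function $\varphi$ is a contractive multiplier exactly when $(1-\varphi(\lambda)\overline{\varphi(\mu)})k(\lambda,\mu)$ is positive semi-definite. The restriction of $k$ to $F\times F$ is the kernel of the space of restrictions to $F$, with the quotient norm \cite{Aron}.

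Let $g$ be as in \textbf{(H)}, and let $k$ be admissible. The polynomials $q_n$ of Lemma \ref{fejer} are contractive multipliers. So \eqref{pick} holds with $q_n$ in place of $f$, and we let $n\to\infty$.

Conversely, let $w$ be a weight and let $k$ be the kernel of $A^2$ with the norm $(\int|h|^2w)^{1/2}$. It is strictly positive definite because polynomials interpolate on finite sets. It is admissible because $\int|qh|^2w\le\|q\|_\infty^2\int|h|^2w$. For this $k$, condition \eqref{pick} says that multiplication by $f$ is a contraction on $(\C^F,\|\cdot\|_w)$. Hence $\|f\|_w^2\le\|1\|_w^2\le\int w$, which is \textbf{(W)}.
\end{proof}

\item The shape of $\G$ entered only in Lemma \ref{fejer}. Let $\Omega$ be any bounded domain in $\C^d$. Replace $\Gamma$-contractions by commuting $d$-tuples $T$ with spectrum in $\Omega$ such that $\|\varphi(T)\|\le\|\varphi\|_\infty$ for all $\varphi\in H^\infty(\Omega)$, as in \cite{KM}. Then \textbf{(E)} implies \textbf{(N)} by definition, and our proof of the converse applies word for word with $d$ co-ordinates.
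\end{enumerate}

\end{document}
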